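\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs,geometry,hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Teich}{\mathcal T}
\newcommand{\QD}{\mathcal Q}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathbb D}
\newcommand{\HH}{\mathbb H}
\newcommand{\dH}{d_{\mathbb H}}
\newcommand{\WP}{\mathrm{WP}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\En}{\mathscr E}
\newcommand{\A}{\mathsf A}

\title{Universal Barycentric Costs\\in Teichm\"uller Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
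\maketitle

\begin{abstract}
The pointwise Poincar\'e barycenter of Teichm\"uller-trivial Beltrami coefficients can be nontrivial. We determine the least energy that creates a prescribed class in this way at small amplitude \(r\), with error constants independent of the surface and its genus. After rescaling, it is the least \(L^1\) norm of a Beltrami representative bounded by one. Consequently Li's sharp cost law holds in all directions, along an arbitrary sequence of closed hyperbolic surfaces, if and only if the output scale is \(o(r^2\min\{1,\ell_{\mathrm{sys}}\})\). We also prove that the quadratic response body is the Teichm\"uller unit ball, that single directions attain the convexified cost, and that the quadratic excess coefficient exists in every direction and has an explicit formula. Over the entire fiber, barycenters of laws of spread at most \(R\) fill exactly the Teichm\"uller ball of radius \(\frac12\log\cosh R\). The restoration cost and the distance to pinching strata are also estimated with absolute constants.
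\end{abstract}

\section{Introduction}

The fibers of the Teichm\"uller projection are curved, so averaging representatives of one class produces another class. Li \cite{Li} showed that the least energy of such a displacement is given, to leading order, by the tangent norm dual to the hyperbolic supremum norm. On a fixed surface this law holds precisely when the displacement is negligible compared with the squared amplitude. On degenerating surfaces, \cite{Li} gives a sufficient range involving high powers of the systole. At the scale of the squared amplitude, the cost is described there by a convex function whose values are left open.

We compute that function and show that it controls the nonlinear problem on all closed surfaces at once. The underlying fact is pointwise: the quadratic response of a vertical direction \(v\) has a Beltrami representative bounded by \(|v|^2\), and explicit conical fields attain this bound. Amplitude and energy thus become the \(L^\infty\) and \(L^1\) norms of one representative. The nonlinear errors have absolute bounds in both norms.

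\subsection{Main results}

Let \(X\) be a closed hyperbolic surface, \(T_X\) the tangent space of \(\Teich(X)\) at \([X]\), and \(\sigma_X=\min\{1,\ell_{\mathrm{sys}}(X)\}\). Write \([\eta]\in T_X\) for the class of a Beltrami differential, \(\|\cdot\|_T\) for the Teichm\"uller norm, and \(\gamma_X\) for the dual of the hyperbolic cotangent supremum norm. Define
\begin{equation}\label{eq:Lambda}
\Lambda_X(x)=\inf\Bigl\{\int_X|\eta|\,dA:\ [\eta]=x,\ \|\eta\|_\infty\le1\Bigr\},\qquad x\in T_X.
\end{equation}
Empty infima are \(+\infty\). Throughout, \(c,C,r_0\) denote positive \emph{absolute} constants.

\paragraph{The universal cost law.}
Let \(\cI_X(y;r)\) be the least vertical energy of a centered law of amplitude at most \(r\) whose barycenter has Bers coordinate exactly \(y\); see Section~\ref{sec:laws}. Our main result, Theorem~\ref{thm:main}, states that for every \(X\), every \(x\in T_X\) and \(0<r\le r_0\),
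\begin{equation}\label{eq:intro-main}
\Lambda_X\Bigl(\frac{x}{1+Cr}\Bigr)\le\frac{\cI_X(r^2x;r)}{r^2}\le\Lambda_X\bigl((1+Cr^2)x\bigr).
\end{equation}
The same bounds hold for one quarter of the Poincar\'e dispersion, and equal-weight pairs suffice for the upper bound. For arbitrary surfaces \(X_j\), of any genera, and \(r_j\to0\), it follows that
\begin{equation}\label{eq:intro-scale}
\sup_{\gamma_{X_j}(u)=1}\Bigl|\frac{\cI_{X_j}(\delta_ju;r_j)}{\delta_j}-1\Bigr|\to0
\quad\Longleftrightarrow\quad
\frac{\delta_j}{r_j^2\sigma_{X_j}}\to0.
\end{equation}
Restoring an output \(y\) to the fiber graph costs \(4\|y\|_{\WP}^2(1+O(r^2))\), again with an absolute constant (Corollary~\ref{cor:scale} and Proposition~\ref{prop:restoration}).

\paragraph{The bounded-amplitude cost.}
Li's convexified quadratic cost \(J_X\) and single-direction cost \(J_X^{(2)}\) satisfy
\[
J_X(x)=J_X^{(2)}(x)=\Lambda_X(x)=\sup_{\phi}\Bigl(\re\langle x,\phi\rangle-\int_X(|\phi|_h-1)_+\,dA\Bigr).
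\]
They are finite exactly when \(\|x\|_T\le1\), and then one direction attains the minimum. For every \(u\) with \(\gamma_X(u)=1\), the quotient \((J_X(\lambda u)-\lambda)/\lambda^2\) converges as \(\lambda\downarrow0\), and its limit is computed from the Hessians of the supporting differentials. No nondegeneracy is assumed (Theorems~\ref{thm:value} and~\ref{thm:excess}). This answers the questions in \cite[\S7]{Li} about \(J_X^{(2)}\) and the full excess coefficient.

\paragraph{The entire fiber and the boundary.}
For every \(R>0\), consider laws on the entire fiber whose samples lie pointwise within Poincar\'e distance \(R\) of their barycenter. Their barycentric classes form the closed Teichm\"uller ball of radius \(\frac12\log\cosh R\) (Theorem~\ref{thm:global}). Finally, if a multicurve \(\Gamma\) has total length \(S\) on \(X\), the \(\gamma\)-distance to its pinching stratum satisfies
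\[
\frac\pi2S-CS^4\le d_\gamma(X,D_\Gamma)\le\frac\pi2S,
\]
with no condition on the rest of the surface (Theorem~\ref{thm:distance}).

\subsection{Relation to earlier work}

The cost problems and their calibration by \(\gamma_X\) are due to Li \cite{Li}; the norm itself belongs to the \(L^p\) family of \cite{BBV}. On a fixed surface, \cite[Theorems~3.7 and~4.8, Corollary~4.9]{Li} prove convergence to \(J_X\) and the criterion \(\delta=o(r^2)\). For varying surfaces of fixed genus, \cite[Corollary~5.4]{Li} assumes \(r=o(\sigma_X^4)\) and \(\delta=o(r^2\sigma_X^2)\), which force \(\delta=o(\sigma_X^{10})\). By \eqref{eq:intro-scale}, every scale \(\delta=o(\sigma_X)\) is admissible for a suitable \(r\to0\), and this cannot be improved. The excess coefficient is bounded from below in \cite[Proposition~3.10]{Li} under a nondegeneracy hypothesis. The distance formula of \cite[Theorem~6.9]{Li} has error \(O(S^2)\) and requires the remaining Fenchel--Nielsen data to stay in a compact set.

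Several devices below are adapted from \cite{Li}: evaluating the Bers projection at infinity, correcting outputs by the degree of the coordinate-square map, estimating areas near a cotangent maximum, and choosing the competitor for restoration. The additional ingredients are the pointwise calibration, exact responses that saturate the amplitude bound, and the use of a mixed \(L^1\)--\(L^\infty\) norm for all errors.

The pointwise calibration is the second-order form of the Reich--Strebel inequality \cite{RS,GL}. Our conical fields are copies of the explicit map with dilatation \(ke^{i\theta}\), which Reich \cite{Reich} used to sharpen a variational lemma for extremal maps of the disk. Filling a region with rescaled copies of one solution is a standard device in the theory of composites and of differential inclusions. For extremal problems with pointwise dilatation bounds, see \cite{Shen}. The function \(z+4\varphi/\varphi'\) in Lemma~\ref{lem:finite} is the classical equivariant function of an automorphic form \cite{Saber}.

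The boundary argument uses Riera's formula \cite{Riera} and Wolpert's comparison of exponential sums with area integrals \cite{Wolpert}. For Weil--Petersson distances to strata via length gradients see \cite{Wolpert,BB}, and for \(L^p\) estimates of these gradients see \cite{Wu}.

\subsection{Organization}

Section~\ref{sec:calibration} proves the pointwise calibration and constructs the conical fields. Section~\ref{sec:value} computes the quadratic cost and its excess. Section~\ref{sec:realization} proves the universal cost law. Sections~\ref{sec:global} and~\ref{sec:boundary} treat the entire fiber and the pinching strata. The Bers and graph estimates are proved in the appendix.

\section{Pointwise calibration and exact responses}\label{sec:calibration}

We bound the quadratic response by the energy density and then construct fields for which the bound is exact.

\subsection{Coefficients, norms and the fiber graph}

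The metric \(\rho^2|dz|^2\) has curvature \(-1\), and \(L^p\) norms on \(X\) use its area \(dA\). For a holomorphic quadratic differential \(\phi=\varphi\,dz^2\in\QD(X)\), put \(|\phi|_h=|\varphi|/\rho^2\) and \(\|\phi\|_p=\||\phi|_h\|_p\). The pairing \(\langle\eta,\phi\rangle=\int_X\eta\varphi\,dx\,dy\) identifies \(T_X\) with \(\QD(X)^*\). The norms \(\|\cdot\|_T\), \(\|\cdot\|_{\WP}\), \(\gamma_X\) are dual to \(\|\phi\|_1\), \(\|\phi\|_2\), \(\|\phi\|_\infty\). By polarity, the unit ball of \(\gamma_X\) is the convex hull of the atoms \(e(p,a)\), where \(a\) is a unit Beltrami coefficient at \(p\) and
\[
\langle e(p,a),\phi\rangle=a\varphi(p)/\rho(p)^2.
\]
The function \(\Lambda_X\) is convex and vanishes at zero, and
\begin{equation}\label{eq:Lambda-basic}
\Lambda_X\ge\gamma_X,\qquad \Lambda_X(tx)\ge t\Lambda_X(x)\quad(t\ge1).
\end{equation}

Let \(\pi\) be the Teichm\"uller projection and \(\cF_0=\pi^{-1}([X])\). Thus \(\cF_0\) consists of the coefficients of quasiconformal self-maps homotopic to the identity. Bounded Beltrami differentials split \(L^2\)-orthogonally as \(V\oplus H\), where \(V=\{v:[v]=0\}\) and \(H=\{\overline\varphi/\rho^2\}\). Let \(P\) be the projection onto \(H\). By the implicit-function theorem, \(\cF_0\) is near zero a holomorphic graph
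\[
\Phi(v)=v+\Psi(v),\qquad \Psi(v)=\sum_{k\ge2}\Psi_k(v)\in H,\qquad v\in V,
\]
with \(\Psi_k\) homogeneous of degree \(k\). Let \(\tau_X:\Teich(X)\to T_X\) be the Bers embedding, normalized to have value zero and derivative the identity at \([X]\). The quadratic response is
\[
q_X(v)=[\Psi_2(v)]=-\tfrac12D^2(\tau_X\circ\pi)_0[v,v].
\]

For \(p\in X\), let \(\varpi_p:\D\to X\) be a universal covering with \(\varpi_p(0)=p\). A radial weight \(k\ge0\) defines a symmetric kernel on \(X\), so for \(f\ge0\),
\begin{equation}\label{eq:unfold}
\int_X\int_\D f(\varpi_p(z))k(z)\,dx\,dy\,dA(p)=\int_\D k\,dx\,dy\int_Xf\,dA.
\end{equation}
For a simple closed geodesic \(\alpha\) with axis \(i\mathbb R_+\subset\HH\), let \(\Theta_\alpha\) be the relative Poincar\'e series of \((dz/z)^2\). Unfolding gives \(\|\Theta_\alpha\|_1\le\pi\ell_\alpha\). We use Gardiner's formula and the following consequence of Riera's formula, for \(\alpha,\alpha'\) equal or disjoint \cite{Riera}, \cite[\S2.3 and Lemma~3.12]{Wolpert}:
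\begin{equation}\label{eq:Riera}
d\ell_\alpha=\frac2\pi\re\langle\,\cdot\,,\Theta_\alpha\rangle,\qquad
\re\int_X\Theta_\alpha\overline{\Theta_{\alpha'}}\rho^{-2}\,dx\,dy\ge\frac\pi2\ell_\alpha\delta_{\alpha\alpha'}.
\end{equation}

\subsection{The Reich--Strebel calibration}

The Reich--Strebel inequality \cite{RS}, \cite[Ch.~4]{GL} states that, for \(\mu\in\cF_0\) and \(0\ne\phi\in\QD(X)\),
\begin{equation}\label{eq:RS}
\int_X|\varphi|\,dx\,dy\le\int_X\frac{\bigl|1+\mu\varphi/|\varphi|\bigr|^2}{1-|\mu|^2}|\varphi|\,dx\,dy.
\end{equation}

\begin{lemma}[Pointwise calibration]\label{lem:calibration}
For every bounded strongly measurable \(V\)-valued random variable \(v\), there is \(\eta\) with \([\eta]=\E q_X(v)\) and \(|\eta|\le\E|v|^2\) almost everywhere.
\end{lemma}

\begin{proof}
Expanding the square in \eqref{eq:RS} and rotating \(\phi\) gives
\[
\Bigl|\int_X\frac{\mu\varphi}{1-|\mu|^2}\,dx\,dy\Bigr|\le\int_X\frac{|\mu|^2|\varphi|}{1-|\mu|^2}\,dx\,dy.
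\]
For a fixed \(v\in V\), insert \(\mu=\Phi(tv)=tv+t^2\Psi_2(v)+O(t^3)\). The linear term vanishes. Dividing by \(t^2\) and letting \(t\to0\) yields \(|\langle q_X(v),\phi\rangle|\le\int_X|v|^2|\varphi|\,dx\,dy\).

Now put \(b=\E|v|^2\). The functional \(b\phi\mapsto\langle\E q_X(v),\phi\rangle\) is well defined and has norm at most one on a subspace of the integrable quadratic differentials. By Hahn--Banach it is represented by some \(\eta_0\) with \(\|\eta_0\|_\infty\le1\). Take \(\eta=b\eta_0\).
\end{proof}

\subsection{Conical fields}

A \emph{disk system} is a finite or countable family of disjoint closed disks \(D_i=\{|z_i|\le\varrho_i\}\subset X\), where \(z_i\) is a holomorphic coordinate near \(D_i\). For a bounded complex sequence \(a=(a_i)\), write \(a^2=(a_i^2)\) and
\[
\eta_a=\sum_ia_i\mathbf 1_{D_i}\frac{d\bar z_i}{dz_i},\qquad
v_a=\sum_ia_i\frac{z_i}{|z_i|}\mathbf 1_{D_i}\frac{d\bar z_i}{dz_i}.
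\]

\begin{lemma}[Exact conical response]\label{lem:cone}
If \(\sup_i|a_i|<1\), then \(\pi(v_a)=\pi(-v_a)=\pi(\eta_{a^2})\). For every bounded \(a\), the direction \(w_a=\sqrt{-1}\,v_a\) satisfies
\begin{equation}\label{eq:cone}
w_a\in V,\qquad q_X(w_a)=[\eta_{a^2}],\qquad |w_a|^2=|\eta_{a^2}|.
\end{equation}
\end{lemma}

\begin{proof}
On one disk, omit the index and consider the map from \cite{Reich},
\[
f(z)=z+2a(|z|-\varrho)+a^2\bar z,\qquad
f_z=1+a\frac{\bar z}{|z|},\qquad f_{\bar z}=a\frac z{|z|}f_z.
\]
It is quasiregular and agrees on the boundary with the affine homeomorphism \(L(z)=z+a^2\bar z\). By Sto\"ilow factorization and the argument principle, it maps the disk homeomorphically onto the ellipse \(L(D)\). Thus \(L^{-1}\circ f\) is a quasiconformal self-map of \(D\) that fixes the boundary and pulls the coefficient \(a^2\) back to \(az/|z|\).

Use these maps on the first \(n\) disks and the identity elsewhere. The resulting maps are uniformly quasiconformal and homotopic to the identity. By compactness, so is their pointwise limit \(F\). Outside the disks \(F\) is the identity, so its derivative is the identity almost everywhere there. Hence \(F\) pulls \(\eta_{a^2}\) back to \(v_a\). Replacing \(a\) by \(-a\) completes the first assertion.

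For bounded \(a\) and small \(t\), we now have \(\tau_X(\pi(tv_a))=t^2[\eta_{a^2}]+O(t^4)\). Therefore \(v_a\in V\) and \(q_X(v_a)=-[\eta_{a^2}]\), which gives \eqref{eq:cone}.
\end{proof}

If \(\phi\ne0\) and \(E\subset X\) is open, Vitali's covering theorem gives a disk system of full measure in \(E\) whose coordinates satisfy \(\phi=dz_i^2\). We call it a \emph{\(\phi\)-packing} of \(E\). For a constant sequence \(a_i=k\), it has \(\eta_a=k\mathbf 1_E\overline\varphi/|\varphi|\) almost everywhere.

\section{The bounded-amplitude cost and its excess}\label{sec:value}

The two lemmas above reduce the quadratic problem to a linear one. We solve it by duality and then measure its distance from the norm \(\gamma_X\).

\subsection{The value function}

Following \cite{Li}, let \(J_X^{(2)}(x)\) be the infimum of the numbers \(m\) such that \((x,m)\) belongs to
\[
\{(q_X(w),\|w\|_2^2):w\in V,\ \|w\|_\infty\le1\}.
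\]
Let \(J_X(x)\) be the same infimum over the closed convex hull of this set.

\begin{theorem}[Exact bounded-amplitude cost]\label{thm:value}
For every \(x\in T_X\),
\begin{equation}\label{eq:dual}
J_X(x)=J_X^{(2)}(x)=\Lambda_X(x)=\sup_{\phi\in\QD(X)}F_x(\phi),
\end{equation}
where \(F_x(\phi)=\re\langle x,\phi\rangle-\int_X(|\phi|_h-1)_+\,dA\). The value is finite exactly when \(\|x\|_T\le1\), and then \(J_X^{(2)}(x)\) is attained. If \(\|x\|_T<1\), the supremum is attained at some \(\phi\) and equals \(\Area\{|\phi|_h>1\}\). If \(\|x\|_T=1\), it equals \(\Area(X)\).
\end{theorem}

\begin{proof}
For \(|\eta|\le1\) one has \(|\eta||\phi|_h-|\eta|\le(|\phi|_h-1)_+\), so \(F_{[\eta]}(\phi)\le\|\eta\|_1\). Lemma~\ref{lem:calibration} then gives \(F_{q_X(w)}(\phi)\le\|w\|_2^2\) for \(\|w\|_\infty\le1\). This affine inequality passes to the closed convex hull. Thus
\[
\sup F_x\le\Lambda_X(x),\qquad \sup F_x\le J_X(x)\le J_X^{(2)}(x).
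\]
If \(\|x\|_T>1\), some \(\phi\) has \(\re\langle x,\phi\rangle>\|\phi\|_1\). Then \(F_x(t\phi)\to\infty\), and all four values are infinite.

If \(\|x\|_T<1\), then \(F_x(\phi)\le(\|x\|_T-1)\|\phi\|_1+\Area(X)\), so a maximizer \(\phi\) exists. The real-analytic function \(|\phi|_h^2\) has a zero, hence \(\{|\phi|_h=1\}\) has area zero. We may therefore differentiate under the integral. With \(E=\{|\phi|_h>1\}\), this gives
\[
x=[\mathbf 1_E\overline\varphi/|\varphi|],\qquad \sup F_x=\Area(E).
\]
If \(\|x\|_T=1\), choose \(\phi\) with \(\langle x,\phi\rangle=\|\phi\|_1=1\). A representative of \(x\) bounded by one exists by Hahn--Banach and must equal \(\overline\varphi/|\varphi|\). Moreover \(F_x(t\phi)=\int_X\min\{t|\phi|_h,1\}\,dA\to\Area(X)\). The last display therefore holds with \(E=X\).

In both cases \(\Lambda_X(x)\le\Area(E)\). Apply \eqref{eq:cone} to a \(\phi\)-packing of \(E\), with all \(a_i=1\), or take \(w=0\) if \(E\) is empty. The resulting direction has \(q_X(w)=x\) and \(|w|=\mathbf 1_E\), so \(J_X^{(2)}(x)\le\Area(E)\) as well.
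\end{proof}

\subsection{The excess and the systole}

The next lemma is a localized form of \cite[Lemma~3.3]{Li} with an absolute constant.

\begin{lemma}[Uniform area near a maximum]\label{lem:area}
If \(\|\phi\|_\infty=1\) and \(0<s\le1/4\), then
\[
\Area\{|\phi|_h>1-s\}\le C\sqrt s\,\|\phi\|_1.
\]
\end{lemma}

\begin{proof}
Lift by \(\varpi_p\), and let \(E_p\) be the part of the lifted set in \(\{|z|<\varepsilon\}\). Since \(|\varphi|\le\rho^2\), Cauchy's estimates give the following for a small absolute \(\varepsilon\). If \(E_p\ne\emptyset\), then on this disk \(|\phi|_h\ge1/2\), and \(f=-\log|\phi|_h\ge0\) has third derivatives bounded by an absolute constant. Its Euclidean Laplacian is \(2\rho^2\ge8\). After a rotation and a further absolute reduction of \(\varepsilon\), we have \(f_{xx}\ge2\) on the disk.

On \(E_p\) we have \(0\le f<2s\), so each horizontal section of \(E_p\) has length at most \(C\sqrt s\). Hence \(E_p\) has Euclidean area at most \(C\sqrt s\,|\phi|_h(p)\), whether or not it is empty. Integrate over \(p\) using \eqref{eq:unfold}.
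\end{proof}

\begin{proposition}[Systolic excess]\label{prop:systole}
If \(\gamma_X(u)=1\) and \(0<\lambda\le c\sigma_X\), then
\begin{equation}\label{eq:excess-upper}
\Lambda_X(\lambda u)\le\lambda\bigl(1+2\lambda+2\lambda^2/\sigma_X^2\bigr).
\end{equation}
On every \(X\) there is \(u_X\) with \(\gamma_X(u_X)=1\) such that
\begin{equation}\label{eq:excess-lower}
\Lambda_X(\lambda u_X)\ge\lambda\bigl(1+c\min\{1,\lambda^2/\sigma_X^2\}\bigr),\qquad\lambda>0.
\end{equation}
\end{proposition}

\begin{proof}
By convexity it suffices to prove \eqref{eq:excess-upper} for \(u=e(p,a)\). Put \(\varrho^2=\lambda+\lambda^2/\sigma_X^2\). Push the coefficient \(\lambda a(4\pi\varrho^2)^{-1}\mathbf 1_{\{|z|<\varrho\}}\) forward by \(\varpi_p\), summing over preimages, and call the result \(\eta\). The mean-value identity and \(\rho(0)=2\) give \([\eta]=\lambda e(p,a)\). The disk has hyperbolic area \(4\pi\varrho^2/(1-\varrho^2)\), so \(\|\eta\|_1\le\lambda(1+2\varrho^2)\).

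For small \(c\), the disk has diameter at most \(5\varrho\), which is below the Margulis constant. The deck transformations moving a given point by at most \(5\varrho\) then lie in a cyclic group. Thus each point of \(X\) has at most \(1+10\varrho/\sigma_X\) preimages in the disk, and
\[
\|\eta\|_\infty\le\frac1{4\pi}\Bigl(\frac\lambda{\varrho^2}+\frac{10\lambda}{\varrho\sigma_X}\Bigr)\le\frac{11}{4\pi}<1.
\]

For \eqref{eq:excess-lower}, we first find \(\phi\) with \(\|\phi\|_\infty=1\) and \(\|\phi\|_1\le4\pi\sigma_X\). If a systole \(\alpha\) has length at most one, then \eqref{eq:Riera} and \(\|\Theta_\alpha\|_1\le\pi\ell_\alpha\) give \(\|\Theta_\alpha\|_\infty\ge1/2\), and we normalize \(\Theta_\alpha\). Otherwise, let \(K_p\) be the push-forward of \((3/\pi)dz^2\) by \(\varpi_p\). It satisfies \(\|K_p\|_1\le3\) and reproduces evaluation at \(p\). Hence \(|K_p|_h(p)=\sum_k|\phi_k|_h^2(p)\) for an orthonormal basis of \(\QD(X)\). The mean of this sum over \(X\) is \((3g-3)/\Area(X)=3/(4\pi)\), so we can normalize a suitable \(K_p\).

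Let \(u_X\) be an atom with \(\langle u_X,\phi\rangle=1\). Testing \eqref{eq:dual} with \((1+s)\phi\) and using Lemma~\ref{lem:area} gives
\[
\Lambda_X(\lambda u_X)\ge\lambda(1+s)-Cs^{3/2}\sigma_X.
\]
Take \(s\) to be a small absolute multiple of \(\min\{1,\lambda^2/\sigma_X^2\}\).
\end{proof}

\subsection{The quadratic excess coefficient}

\begin{lemma}[Finite contact sets]\label{lem:finite}
If \(\|\phi\|_\infty=1\), then \(Z_\phi=\{|\phi|_h=1\}\) is finite.
\end{lemma}

\begin{proof}
Lift \(\phi\) to \(\HH\), and put \(G(z)=\overline{z+4\varphi(z)/\varphi'(z)}\). This function is antimeromorphic and nonconstant, and \(G(z_0)=\bar z_0\) at each zero of \(\varphi\). At a maximum of \(y^4|\varphi|^2\), one has \(4/(z-\bar z)+\varphi'/\varphi=0\), that is, \(G(z)=z\).

Suppose that \(Z_\phi\) is infinite. Then fixed points of \(G\) accumulate at a fixed point; let \(O\) be the component of \(G^{-1}(\HH)\) containing it. The identity theorem gives \(G\circ G=\mathrm{id}\) on \(O\). In particular \(G(O)\) contains no zero of \(\varphi\).

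The set \(O\) omits a neighborhood of each zero. Thus \(\partial O\cap\HH\) separates \(\HH\) and is uncountable. Choose \(z_1\) in it that is neither a pole nor a critical point of \(G\). Then \(G(z_1)\in\mathbb R\). The local inverse of \(G\) maps a small upper half-disk centered at \(G(z_1)\) to a connected subset of \(G^{-1}(\HH)\) that meets \(O\). Hence \(G(O)\) contains that half-disk. But the orbit of a zero under the cocompact deck group accumulates at every real point, a contradiction.
\end{proof}

Fix \(u\) with \(\gamma_X(u)=1\), and let \(\mathcal S(u)=\{\phi:\|\phi\|_\infty=\re\langle u,\phi\rangle=1\}\). For \(\phi\in\mathcal S(u)\) and \(p\in Z_\phi\), let \(H_p\ge0\) be the hyperbolic Hessian of \(1-|\phi|_h\), and put \(e_p=e(p,\overline\varphi(p)/|\varphi(p)|)\). Define
\[
\kappa(u,\phi)=\frac1{4\pi}\min\Bigl\{\sum_{p\in Z_\phi}m_p^2\sqrt{\det H_p}:\ m_p\ge0,\ \sum_{p\in Z_\phi}m_pe_p=u\Bigr\}.
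\]
Pairing with \(\phi\) shows that every probability measure on atoms with mean \(u\) is carried by the \(e_p\). It also shows that the constraint forces \(\sum m_p=1\). The constraint set is therefore nonempty and compact.

\begin{theorem}[Exact excess coefficient]\label{thm:excess}
For every \(u\) with \(\gamma_X(u)=1\),
\[
\lim_{\lambda\downarrow0}\frac{J_X(\lambda u)-\lambda}{\lambda^2}=\kappa_X(u):=\max_{\phi\in\mathcal S(u)}\kappa(u,\phi).
\]
\end{theorem}

\begin{proof}
For a positive definite \(2\times2\) matrix \(B\) and \(t\ge0\),
\begin{equation}\label{eq:cap}
\int_{\mathbb R^2}\bigl(t-\tfrac12\xi\cdot B\xi\bigr)_+\,d\xi=\frac{\pi t^2}{\sqrt{\det B}}.
\end{equation}

Fix \(\phi\in\mathcal S(u)\), put \(f=1-|\phi|_h\), and choose disjoint small disks \(U_p\) about the points of \(Z_\phi\). Let \(\eta_\lambda\) attain \(\Lambda_X(\lambda u)\), along a sequence realizing the lower limit. Push \(|\eta_\lambda|\,dA/\lambda\) to the unit Beltrami circle bundle by the phase of \(\eta_\lambda\). These measures represent \(u\), and their masses tend to one by \eqref{eq:excess-upper}. Along a subsequence, therefore, \(\lambda^{-1}\int_{U_p}|\eta_\lambda|\,dA\to m_p\) with \(\sum m_pe_p=u\). For any \(t_p\ge0\),
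\[
\Lambda_X(\lambda u)-\lambda\ge\int_Xf|\eta_\lambda|\,dA
\ge\sum_p\int_{U_p}\bigl(\lambda t_p|\eta_\lambda|-(\lambda t_p-f)_+\bigr)\,dA.
\]
Take \(t_p=m_p\sqrt{\det H_p}/(2\pi)\). Degenerate points then contribute zero. By Taylor expansion and \eqref{eq:cap}, each other point contributes \(\lambda^2m_p^2\sqrt{\det H_p}/(4\pi)+o(\lambda^2)\). The lower limit is thus at least \(\kappa(u,\phi)\), for every \(\phi\in\mathcal S(u)\).

Next let \(\phi_\lambda\) maximize \(F_{\lambda u}\), along a sequence realizing the upper limit. Since \(\Lambda_X(\lambda u)\ge\lambda\),
\[
\int_X(|\phi_\lambda|_h-1)_+\,dA\le\lambda\bigl(\re\langle u,\phi_\lambda\rangle-1\bigr).
\]
The left side is nonnegative and at least \(\|\phi_\lambda\|_1-\Area(X)\). Hence \(\phi_\lambda\) is bounded, and a subsequence converges to some \(\phi\in\mathcal S(u)\). Let \((m_p)\) attain \(\kappa(u,\phi)\), and put \(s_p=(|\phi_\lambda|_h(p)-1)_+\to0\). Then \(\re\langle u,\phi_\lambda\rangle-1\le\sum m_ps_p\).

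Fix \(\varepsilon>0\) and set \(B_p=H_p+\varepsilon I\). Suppose that \(s_p>0\) and \(\lambda\) is small. By \(C^2\) convergence, on a fixed small ball in normal coordinates at \(p\),
\[
|\phi_\lambda|_h(\xi)-1\ge s_p+b\cdot\xi-\tfrac12\xi\cdot B_p\xi
\]
for some vector \(b\). The area density is at least one. Averaging over \(\pm\xi\) removes the linear term, because the positive part is convex. Thus \eqref{eq:cap} gives
\[
\Lambda_X(\lambda u)-\lambda\le\sum_p\Bigl(\lambda m_ps_p-\frac{\pi s_p^2}{\sqrt{\det B_p}}\Bigr)
\le\frac{\lambda^2}{4\pi}\sum_pm_p^2\sqrt{\det B_p}.
\]
Letting \(\varepsilon\downarrow0\) bounds the upper limit by \(\kappa(u,\phi)\). So the limit exists, and this \(\phi\) attains the maximum.
\end{proof}

When all \(H_p\) are nondegenerate, weakening the vector constraint to \(\sum m_p=1\) gives \((4\pi\sum_p(\det H_p)^{-1/2})^{-1}\). This is the lower bound of \cite[Proposition~3.10]{Li}.

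\section{Universal realization and restoration}\label{sec:realization}

The sublevel sets of \(\Lambda_X\) are unit balls of norms. We estimate the nonlinear output in these norms and correct it within the same ball. For \(m>0\), put
\[
\|\eta\|_{(m)}=\max\{\|\eta\|_\infty,\|\eta\|_1/m\},\qquad
|x|_{(m)}=\min_{[\eta]=x}\|\eta\|_{(m)}.
\]
The minimum exists by weak-star compactness, and
\begin{equation}\label{eq:sublevel}
|x|_{(m)}\le1\quad\Longleftrightarrow\quad\Lambda_X(x)\le m.
\end{equation}

\subsection{Bers, graph and barycenter estimates}

Let \(\cP(\mu)\in H\) be the harmonic representative of \(\tau_X(\pi(\mu))\), and set
\[
N(\mu)=\cP(\mu)-P\mu,\qquad
\A\mu(p)=\Bigl(\frac1\pi\int_\D|\mu|^2\circ\varpi_p\,dx\,dy\Bigr)^{1/2}.
\]
The operator \(\A\) is subadditive and does not increase supremum norms. By \eqref{eq:unfold}, \(\|\A\mu\|_2=\|\mu\|_2\).

\begin{proposition}[Absolute Bers and graph bounds]\label{prop:bers}
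One has \(\|P\mu\|_\infty\le3\|\mu\|_\infty\). There are absolute \(\varepsilon_0,C_0>0\) such that, for \(\|\mu\|_\infty,\|\nu\|_\infty\le2\varepsilon_0\),
\begin{equation}\label{eq:bers}
|N(\mu)-N(\nu)|\le C_0(\A\mu+\A\nu)\,\A(\mu-\nu)\quad\text{on }X.
\end{equation}
The map \(\Psi\) is holomorphic on \(U=\{v\in V:\|v\|_\infty<\varepsilon_0\}\), with \(\Phi(U)\subset\cF_0\) and \(\|\Psi(v)\|_\infty\le\varepsilon_0\). For \(\|v\|_\infty\le r\le\varepsilon_0/2\), \(s\in\{1,\infty\}\) and \(k\ge2\),
\begin{equation}\label{eq:graph}
\|\Psi_k(v)\|_s\le4C_0(r/\varepsilon_0)^{k-2}\bigl\||v|^2\bigr\|_s.
\end{equation}
\end{proposition}

\begin{proof}
The proof is given in Appendix~\ref{app:bers}.
\end{proof}

The barycenter \(\beta\) of a random point \(\mu\) with \(|\mu|\le\varrho<1\) is the unique minimizer of \(L(b)=\E\dH(b,\mu)^2\), where \(\dH\) has density \(2/(1-|z|^2)\). It satisfies \(|\beta|\le\varrho\) and the variance inequality \cite[Propositions~4.3, 4.4 and~6.1]{Sturm}
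\begin{equation}\label{eq:variance}
L(b)-L(\beta)\ge\dH(b,\beta)^2\ge4|b-\beta|^2,\qquad b\in\D.
\end{equation}

\begin{lemma}[Small barycenters]\label{lem:bary}
For \(\varrho\le c\), one has \(|\beta-\E\mu|\le C\varrho\,\E|\mu|^2\). For an equal-weight pair, \(|\beta-\E\mu|\le C\varrho^2|\E\mu|\). For any law and \(|b|\le\varrho\), one has \(L(b)-L(\beta)\le4(1+C\varrho^2)|b-\beta|^2\).
\end{lemma}

\begin{proof}
Near the origin, \(\dH(b,a)^2=4|b-a|^2+Q(b,a)\), where \(Q\) is real analytic, even, and vanishes to order four. Thus
\[
8(\beta-\E\mu)=-\E\nabla_bQ(\beta,\mu).
\]
The right side has modulus at most \(C(|\beta|^3+\E|\mu|^3)\). Absorption gives \(|\beta|\le2\E|\mu|\), and Jensen's inequality gives the first estimate. The function \(\nabla_bQ\) is odd, with Lipschitz constant \(C\varrho^2\) on the bidisk of radius \(\varrho\). For a pair \(\mu_\pm\), comparing \((\beta,\mu_+)\) with \((-\beta,-\mu_-)\) therefore bounds the right side by \(C\varrho^2(|\beta|+|\E\mu|)\). Absorption gives the second estimate. The third is Taylor's formula at the minimum \(\beta\).
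\end{proof}

\subsection{Centered laws and their outputs}\label{sec:laws}

A \emph{centered law of amplitude \(r\)} is the law \(\Pi\) of \(\mu=\Phi(v)\), where \(v\) is strongly measurable in \(V\), \(\E v=0\), and \(\|v\|_\infty\le r\) almost surely. Let \(\beta_\Pi\) be its pointwise barycenter, and put
\[
M_\Pi=\E\|v\|_2^2,\qquad
\En_\Pi(\nu)=\E\int_X\dH(\nu,\mu)^2\,dA,\qquad
y_\Pi=\tau_X(\pi(\beta_\Pi)).
\]
The costs \(\cI_X(y;r)\) and \(\cK_X(y;r)\) are the infima of \(M_\Pi\) and \(\En_\Pi(\beta_\Pi)\) over these laws with \(y_\Pi=y\). A superscript \((2)\) restricts them to the pairs \(\Pi_v=\frac12\delta_{\Phi(v)}+\frac12\delta_{\Phi(-v)}\). These are the costs of \cite[\S4]{Li}, with the output written in the Bers coordinate.

\begin{proposition}[Output in the mixed norm]\label{prop:law}
Let \(\Pi\) be centered of amplitude \(r\le r_0\), with \(M_\Pi\le mr^2\). Then
\begin{gather}
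\|\beta_\Pi\|_{(m)}\le Cr^2,\qquad |y_\Pi-\E q_X(v)|_{(m)}\le Cr^3,\label{eq:law}\\
4M_\Pi\le\En_\Pi(\beta_\Pi)\le4(1+Cr^2)M_\Pi.\label{eq:dispersion}
\end{gather}
If \(\Pi=\Pi_v\), then \(|y_\Pi-q_X(v)|_{(m)}\le C_1r^4\) for an absolute \(C_1\).
\end{proposition}

\begin{proof}
Write \(\beta=\beta_\Pi\). Centering gives \(\E\mu=\E\Psi(v)\). Sum \eqref{eq:graph} over \(k\) and take expectations, separately for \(s=1\) and \(s=\infty\). This gives \(|\mu|\le2r\) and
\[
\|\E\mu\|_{(m)}+\bigl\|\E|\mu|^2\bigr\|_{(m)}\le Cr^2,\qquad
\|\E\mu-\E\Psi_2(v)\|_{(m)}\le Cr^3.
\]
Lemma~\ref{lem:bary} gives \(\|\beta-\E\mu\|_{(m)}\le Cr^3\), hence \(\|\beta\|_{(m)}\le Cr^2\). By \eqref{eq:bers} with \(\nu=0\),
\[
\|N(\beta)\|_{(m)}\le C_0\bigl\||\beta|^2\bigr\|_{(m)}\le Cr^4.
\]
Since \(y_\Pi=[\beta+N(\beta)]\), we obtain \eqref{eq:law}. For a pair, the odd terms of \(\Psi\) cancel and the second estimate of Lemma~\ref{lem:bary} applies. Both errors of order \(r^3\) then become errors of order \(r^4\).

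Orthogonality of \(V\) and \(H\) gives
\[
\En_\Pi(\beta)\ge4\E\|\mu-\beta\|_2^2\ge4\E\|\mu-\E\mu\|_2^2\ge4M_\Pi.
\]
Also \(\En_\Pi(\beta)\le\En_\Pi(0)\le4(1+Cr^2)(M_\Pi+\E\|\Psi(v)\|_2^2)\). The bound \(\|\Psi(v)\|_2^2\le\|\Psi(v)\|_\infty\|\Psi(v)\|_1\le Cr^2\|v\|_2^2\) completes \eqref{eq:dispersion}.
\end{proof}

\subsection{Exact realization by pairs}

\begin{lemma}[Step representatives]\label{lem:steps}
Let \(m>0\) and \(0<\theta<1\). There are a system of \(n<\infty\) disks and a continuous map \(\mathbf s:\{|x|_{(m)}\le\theta\}\to\mathbb C^n\) with
\[
[\eta_{\mathbf s(x)}]=x,\qquad\|\eta_{\mathbf s(x)}\|_{(m)}<1.
\]
\end{lemma}

\begin{proof}
Choose finitely many disjoint embedded hyperbolic disks of radius less than \(t\) that cover all but area \(t\) of \(X\). Use the coordinates given by \(\varpi_p\) at their centers. For bounded \(\eta\), let \(a_i\) be the \(dA\)-average of its local coefficient on \(D_i\). Then \(\|\eta_a\|_{(m)}\le\|\eta\|_{(m)}\). The oscillation of \(\varphi/\rho^2\) on each disk is at most \(Ct\|\phi\|_\infty\), so
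\[
\gamma_X([\eta]-[\eta_a])\le Ct\Area(X)\|\eta\|_\infty.
\]
Fix \(0<\varepsilon<1-\theta\). Since \(T_X\) is finite-dimensional, we can choose \(t\) so small that \(|[\eta]-[\eta_a]|_{(m)}\le\varepsilon\|\eta\|_{(m)}\) for all \(\eta\). Apply this to a minimal representative of \(x\), then to one of the residual class, and so on. Summation gives \(a\) with \([\eta_a]=x\) and \(\|\eta_a\|_{(m)}\le|x|_{(m)}/(1-\varepsilon)\).

In particular \(a\mapsto[\eta_a]\) is onto. Near each point of \(\{|x|_{(m)}\le\theta\}\) it has an affine section with values in the open convex set \(\{\|\eta_a\|_{(m)}<1\}\). A partition of unity combines these sections.
\end{proof}

The disks depend on \(X\), \(m\) and \(\theta\). Their number and size do not enter Proposition~\ref{prop:law}, so they do not affect the constants below.

\begin{theorem}[Universal cost of exact realization]\label{thm:main}
There are absolute \(r_0,C>0\) with the following property. For every closed hyperbolic surface \(X\), every \(x\in T_X\) and \(0<r\le r_0\), each of
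\[
\frac{\cI_X(r^2x;r)}{r^2},\quad\frac{\cK_X(r^2x;r)}{4r^2},\quad
\frac{\cI_X^{(2)}(r^2x;r)}{r^2},\quad\frac{\cK_X^{(2)}(r^2x;r)}{4r^2}
\]
lies between \(\Lambda_X(x/(1+Cr))\) and \(\Lambda_X((1+Cr^2)x)\). The last two are at least \(\Lambda_X(x/(1+Cr^2))\).

In particular, every \(y\) with \(\|y\|_T\le r^2/(1+Cr^2)\) is the exact output of a pair of amplitude \(r\), and every centered law of amplitude \(r\) has \(\|y_\Pi\|_T\le r^2(1+Cr)\).
\end{theorem}

\begin{proof}
We may assume \(x\ne0\). By \eqref{eq:dispersion}, the first quantity is the smallest, the fourth is the largest, and the third is at most the fourth.

Let \(y_\Pi=r^2x\) and put \(m=M_\Pi/r^2>0\). Lemma~\ref{lem:calibration} gives \(|\E q_X(v)|_{(m)}\le r^2\). By Proposition~\ref{prop:law}, \(|x|_{(m)}\le1+Cr\), and for pairs \(|x|_{(m)}\le1+C_1r^2\). The lower bounds follow from \eqref{eq:sublevel}.

For the upper bound, put \(m=\Lambda_X((1+2C_1r^2)x)\). If \(m=\infty\), there is nothing to prove once \(C\ge2C_1\). Otherwise, for \(C_1r_0^2<1/2\),
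\[
\theta:=|x|_{(m)}+C_1r^2\le(1+2C_1r^2)^{-1}+C_1r^2<1.
\]
Take the disks and the map \(\mathbf s\) of Lemma~\ref{lem:steps}. The set
\[
\Omega=\{a\in\mathbb C^n:\|\eta_{a^2}\|_{(m)}<1\}
\]
is a bounded open neighborhood of zero. For \(a\in\overline\Omega\), equation~\eqref{eq:cone} shows that \(rw_a\) has amplitude at most \(r\) and energy at most \(mr^2\). Hence the continuous map
\[
\mathcal R(a)=r^{-2}y_{\Pi_{rw_a}}-[\eta_{a^2}]
\]
satisfies \(|\mathcal R(a)|_{(m)}\le C_1r^2\), and \(\mathbf s(x-\mathcal R(a))\) is defined on \(\overline\Omega\). Consider the homotopy
\[
a\longmapsto a^2-t\,\mathbf s(x-\mathcal R(a)),\qquad0\le t\le1.
\]
On \(\partial\Omega\), the step coefficient of the first term has mixed norm one, and that of the second has mixed norm less than one. So there is no boundary zero. The map \(a\mapsto a^2\) has degree \(2^n\) at zero, and therefore some \(a\in\Omega\) solves \(a^2=\mathbf s(x-\mathcal R(a))\).

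For this \(a\), we have \([\eta_{a^2}]+\mathcal R(a)=x\). The pair \(\Pi_{rw_a}\) thus has output exactly \(r^2x\) and energy at most \(mr^2\). By \eqref{eq:dispersion}, the fourth quantity is at most \((1+Cr^2)m\). Equation~\eqref{eq:Lambda-basic} moves this factor inside \(\Lambda_X\), after enlarging \(C\). The final assertions follow from the domain of \(\Lambda_X\) found in Theorem~\ref{thm:value}.
\end{proof}

\begin{corollary}[Optimal scale on arbitrary surfaces]\label{cor:scale}
If \(\gamma_X(u)=1\), \(r\le r_0\) and \(0<\lambda=\delta/r^2\le c\sigma_X\), then
\begin{equation}\label{eq:quantitative}
1-Cr\le\frac{\cI_X(\delta u;r)}\delta\le\frac{\cK_X^{(2)}(\delta u;r)}{4\delta}
\le1+C\Bigl(r^2+\lambda+\frac{\lambda^2}{\sigma_X^2}\Bigr).
\end{equation}
For any closed hyperbolic surfaces \(X_j\), any positive \(r_j\to0\) and any \(\delta_j>0\), the equivalence \eqref{eq:intro-scale} holds. It also holds with \(\cI^{(2)}\), \(\cK/4\) or \(\cK^{(2)}/4\) in place of \(\cI\).
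\end{corollary}

\begin{proof}
Theorem~\ref{thm:main}, \eqref{eq:Lambda-basic} and \eqref{eq:excess-upper} give \eqref{eq:quantitative}, and hence sufficiency. Suppose instead that \(\delta_j\ge\varepsilon r_j^2\sigma_{X_j}\) along a subsequence, with \(0<\varepsilon\le1\). Use the directions \(u_{X_j}\) of \eqref{eq:excess-lower}. By the lower bound in Theorem~\ref{thm:main}, all four normalized costs have lower limit at least \(1+c\varepsilon^2\) along that subsequence.
\end{proof}

For fixed \(X\) and \(\gamma_X(u)=1\), Theorems~\ref{thm:excess} and~\ref{thm:main} also give the next term of the nonlinear cost. As \(\lambda=\delta/r^2\to0\) with \(r=o(\lambda)\),
\[
\cI_X(\delta u;r)/\delta=1+\kappa_X(u)\lambda+o(\lambda).
\]
For pairs, the same expansion needs only \(r^2=o(\lambda)\).

\subsection{Restoration}

Put \(\Delta_X(\Pi)=\inf_{\nu\in\Phi(U)}\bigl(\En_\Pi(\nu)-\En_\Pi(\beta_\Pi)\bigr)\), where \(U\) is the ball of absolute radius in Proposition~\ref{prop:bers}.

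\begin{proposition}[Universal restoration cost]\label{prop:restoration}
Every centered law of amplitude \(r\le r_0\) satisfies
\[
\bigl|\Delta_X(\Pi)-4\|y_\Pi\|_{\WP}^2\bigr|\le Cr^2\|y_\Pi\|_{\WP}^2.
\]
\end{proposition}

\begin{proof}
Put \(\beta=\beta_\Pi\) and \(h=\cP(\beta)\). Then \(\|h\|_2=\|y_\Pi\|_{\WP}\), and \(\|\beta\|_\infty+\|h\|_\infty\le Cr^2\) by Propositions~\ref{prop:bers} and~\ref{prop:law}. For \(\nu\in\Phi(U)\) and \(\zeta=\beta-\nu\), the identity \(\cP(\nu)=0\) gives
\begin{equation}\label{eq:restore}
h=P\zeta+N(\beta)-N(\nu).
\end{equation}

First take \(\nu=\Phi(\beta-P\beta)\). Then \(\zeta\in H\) and \(\|\nu\|_\infty\le Cr^2\). Equations~\eqref{eq:bers} and~\eqref{eq:restore} give \(\|h-\zeta\|_2\le Cr^2\|\zeta\|_2\). The last estimate of Lemma~\ref{lem:bary} now proves the upper bound.

For arbitrary \(\nu\in\Phi(U)\), use \(\A\nu\le Cr^2+\A\zeta\) and take the \(L^2\) product of \eqref{eq:restore} with \(h\):
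\[
\|h\|_2^2\le(1+Cr^2)\|\zeta\|_2\|h\|_2+C_0\|h\|_\infty\|\zeta\|_2^2.
\]
If \(\|\zeta\|_2\le\|h\|_2\), this yields \(\|h\|_2\le(1+Cr^2)\|\zeta\|_2\); otherwise that inequality is immediate. Integrating \eqref{eq:variance} proves the lower bound.
\end{proof}

\section{Barycenters over the entire fiber}\label{sec:global}

The Teichm\"uller ball in Theorem~\ref{thm:value} has an exact counterpart at every scale. Consider jointly measurable laws with samples \(\mu\in\cF_0\) and \(\operatorname*{ess\,sup}|\mu|<1\). No centering or smallness is imposed. The \emph{spread} of such a law is \(\operatorname*{ess\,sup}\dH(\mu,\beta_\Pi)\). We normalize the Teichm\"uller distance as \(d_T=\frac12\log K\).

\begin{theorem}[Exact barycentric range]\label{thm:global}
For every \(R>0\), the classes \(\pi(\beta_\Pi)\) of laws on \(\cF_0\) with spread at most \(R\) form the set
\[
\{Y\in\Teich(X):d_T(X,Y)\le\tfrac12\log\cosh R\}.
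\]
Each point of this set is attained by two samples of equal weight.
\end{theorem}

\begin{proof}
For \(Y\ne[X]\), let \(f:Y\to X\) be the Teichm\"uller map, with dilatation \(K\) and initial differential \(\phi\) of unit \(L^1\) norm. In natural coordinates it is \((x,y)\mapsto(K^{1/2}x,K^{-1/2}y)\).

Suppose \(Y=\pi(\beta_\Pi)\). Transport the samples to \(Y\) by the map with coefficient \(\beta_\Pi\). This acts pointwise by Poincar\'e isometries. We obtain coefficients \(\nu\) of maps \(f_\nu:Y\to X\) homotopic to \(f\), with barycenter zero and \(\dH(0,\nu)\le R\). The fraction in \eqref{eq:RS} is the squared horizontal stretch divided by the Jacobian. Applying \eqref{eq:RS} to \(f_\nu\circ f^{-1}\) and the terminal differential therefore gives
\[
K\le\int_Y\frac{\bigl|1+\nu\varphi/|\varphi|\bigr|^2}{1-|\nu|^2}|\varphi|\,dx\,dy
=\int_Y(\cosh d+\sinh d\cos\theta)|\varphi|\,dx\,dy,
\]
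where \(\nu\varphi/|\varphi|=\tanh(d/2)e^{i\theta}\) and \(0\le d\le R\). By convexity, \(e^t\le\cosh R+t\sinh(R)/R\) for \(|t|\le R\). Average this at \(t=\pm d\) with weights \((1\pm\cos\theta)/2\):
\[
\cosh d+\sinh d\cos\theta\le\cosh R+\frac{\sinh R}R\,d\cos\theta.
\]
The critical-point equation for the barycenter is \(\E[de^{i\theta}]=0\). Taking expectations gives \(K\le\cosh R\).

Conversely, suppose \(K\le\cosh R\). Then \(k=(K-1)/(K+1)\le\tanh^2(R/2)\). Apply Lemma~\ref{lem:cone} on \(Y\) to a \(\phi\)-packing of the whole surface, with all \(a_i=\sqrt k\). The coefficients \(\pm v_a\) are equivalent to \(k\overline\varphi/|\varphi|\), so they belong to maps \(f_\pm:Y\to X\) homotopic to \(f\). The coefficients of \(f_\pm\circ f^{-1}\) lie in \(\cF_0\). Their midpoint is the coefficient of \(f^{-1}\), whose class is \(Y\), and their spread is \(2\operatorname{artanh}\sqrt k\le R\). Two zero samples give \(Y=[X]\).
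\end{proof}

\section{Uniform distance to pinching strata}\label{sec:boundary}

Let \(d_\gamma\) be the length metric of \(\gamma\). Since \(\gamma_X\le\Area(X)^{1/2}\|\cdot\|_{\WP}\), augmented Teichm\"uller space maps continuously to the completion of \(d_\gamma\); the map is a homeomorphism by \cite[Theorem~6.7]{Li}. For a multicurve \(\Gamma\), let \(D_\Gamma\) be the image of its closed pinching stratum, and put \(S=\sum_{\alpha\in\Gamma}\ell_\alpha\).

\begin{theorem}[Quartic distance estimate]\label{thm:distance}
For every closed hyperbolic surface \(X\) and every nonempty multicurve \(\Gamma\),
\[
\frac\pi2S(X)-CS(X)^4\le d_\gamma(X,D_\Gamma)\le\frac\pi2S(X).
\]
\end{theorem}

\begin{proof}
The Weil--Petersson gradient of \(\ell_\alpha\) is \(\xi_\alpha=\frac2\pi[\overline{\Theta_\alpha}/\rho^2]\). Unfold, and write \(z=te^{i\theta}\). By Cauchy's theorem, \(b(\phi)=\int_1^{e^{\ell_\alpha}}z^2\varphi(z)\,dt/t\) does not depend on \(\theta\), so
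\[
\langle\xi_\alpha,\phi\rangle=\frac2\pi\int_0^\pi b(\phi)\sin^2\theta\,d\theta=b(\phi).
\]
Taking \(\theta=\pi/2\) gives \(\gamma(\xi_\alpha)\le\ell_\alpha\). Averaging \(\theta\) over the embedded collar bounds \(\|\xi_\alpha\|_T\) by the reciprocal of its angular width.

Follow the flow of \(-\xi\), where \(\xi=\sum_\alpha\xi_\alpha\). By \eqref{eq:Riera}, \(-\dot S=\|\xi\|_{\WP}^2\ge2S/\pi\). The collar widths stay bounded below, so the Teichm\"uller speed is bounded and the flow exists for all positive time. Along it \(S\to0\), and its Weil--Petersson length is at most \(\int_0^{S(X)}(2s/\pi)^{-1/2}ds\). It therefore converges to the closed stratum. Its \(\gamma\)-length is at most \(\int_0^\infty S\,dt\le\frac\pi2S(X)\).

For the lower bound, we claim that
\begin{equation}\label{eq:theta}
\Bigl\|\sum_{\alpha\in\Gamma}\Theta_\alpha\Bigr\|_\infty\le1+CS^3\qquad\text{when }S\le c.
\end{equation}
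At \(p\in\HH\), the pointwise norm is at most \(\sum_L\operatorname{sech}^2d(p,L)\), summed over all lifts \(L\) of curves in \(\Gamma\). These lifts have disjoint collars of half-width \(w_L\), with \(e^{-w_L}=\tanh(\ell_L/4)\le S\) \cite[Ch.~4]{Buser}. If \(p\) is outside the collar of \(L\), let \(B_L\) be the disk of radius one centered on the perpendicular from \(p\) to \(L\), at distance \(w_L-1\) from \(L\). It lies in that collar, and
\[
\operatorname{sech}^2d(p,L)\le CS^2\int_{B_L}e^{-2d(p,\cdot)}\,dA.
\]
The disks are disjoint, and the integral of \(e^{-2d(p,\cdot)}\) over \(\{d(p,\cdot)\ge s\}\) is at most \(\pi e^{-s}\). If \(p\) lies in no collar, the sum is therefore at most \(CS^2\). If \(p\) lies in the collar of \(L_0\), at distance \(t\) from \(L_0\), the sum is at most
\[
\operatorname{sech}^2t+CS^2e^{t-w_{L_0}}.
\]
This is at most \(1+CS^3\) for \(t\le1\), and at most \(\operatorname{sech}^21+CS^2\le1\) for \(1\le t\le w_{L_0}\). The claim follows.

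By \eqref{eq:Riera} and \eqref{eq:theta}, the function \(\frac\pi2\int_0^{\min\{S,c\}}(1+Cs^3)^{-1}ds\) is \(1\)-Lipschitz for \(d_\gamma\). Its extension to the completion vanishes on \(D_\Gamma\). This proves the lower bound for \(S(X)\le c\). For larger \(S(X)\), the bound is nonpositive after enlarging \(C\).
\end{proof}

\section{Further questions}

Theorem~\ref{thm:main} leaves feasibility undecided in a thin shell about the sphere \(\|y\|_T=r^2\). Its relative width is \(O(r^2)\) for pairs and \(O(r)\) for general laws. We have not determined whether these orders are optimal, or how much asymmetric laws can gain.

The coefficient \(\kappa_X(u)\) is positive whenever some supporting differential has only nondegenerate maxima. Whether it is positive for almost every \(u\) on every surface is not settled here.

\appendix

\section{Pointwise Bers and graph estimates}\label{app:bers}

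\begin{proof}[Proof of Proposition~\ref{prop:bers}]
Fix \(p\in X\). Lift coefficients by \(\varpi_p\) and extend them by zero outside \(\D\). A subscript \(\mathrm e\) denotes Euclidean norms on \(\mathbb C\). The Beurling transform \(\mathscr H\) is an isometry of \(L^2\), is bounded on \(L^4\), and is symmetric for the bilinear integral pairing \cite[Ch.~4]{AIM}. Choose an absolute \(0<a_0\le1/2\) with \(a_0\|\mathscr H\|_{4\to4}\le1/2\). For \(\|\mu\|_\infty\le a_0\), the Neumann series solves
\[
\omega_\mu=\mu(1+g_\mu),\qquad g_\mu=\mathscr H\omega_\mu,
\]
and gives
\begin{equation}\label{eq:g}
\|g_\mu\|_{2,\mathrm e}\le2\|\mu\|_{2,\mathrm e},\qquad
\|g_\mu\|_{4,\mathrm e}^2\le C\|\mu\|_{4,\mathrm e}^2\le C\|\mu\|_{2,\mathrm e}.
\end{equation}

The principal solution of the Beltrami equation is \(z+b/z+O(z^{-2})\) at infinity, where \(b=\pi^{-1}\int_\D\omega_\mu\). Its Schwarzian \(\mathfrak S\) is \(-6bz^{-4}+O(z^{-5})\). The Ahlfors--Weill map \(\mathfrak S\mapsto-\frac12(1-|z|^2)^2\bar z^{-4}\mathfrak S(1/\bar z)\) inverts the derivative of the Bers projection on \(H\) \cite{AW}. Evaluating it at zero, and then linearizing in \(\mu\), gives in the lifted coordinate
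\[
\cP(\mu)(0)=\frac3\pi\int_\D\omega_\mu\,dx\,dy,\qquad
P\mu(0)=\frac3\pi\int_\D\mu\,dx\,dy.
\]
In particular \(\|P\mu\|_\infty\le3\|\mu\|_\infty\). Symmetry of \(\mathscr H\) gives \(\int\omega_\mu g_\nu=\int\omega_\nu g_\mu\), so
\[
\int_\D(\omega_\mu-\omega_\nu)=\int_\D(\mu-\nu)(1+g_\mu)(1+g_\nu).
\]
Consequently
\[
|N(\mu)-N(\nu)|(p)\le\frac3\pi\|\mu-\nu\|_{2,\mathrm e}\,\|g_\mu+g_\nu+g_\mu g_\nu\|_{2,\mathrm e}.
\]
Since \(\|\mu\|_{2,\mathrm e}=\sqrt\pi\,\A\mu(p)\), the bounds \eqref{eq:g} prove \eqref{eq:bers} on the ball of radius \(a_0\).

Put \(\varepsilon_0=\min\{a_0/2,1/(8C_0)\}\). For \(v\in U\) and \(\psi\in H\), the fiber equation \(\cP(v+\psi)=0\) reads \(\psi=-N(v+\psi)\). By \eqref{eq:bers}, the right side maps \(\{\|\psi\|_\infty\le\varepsilon_0\}\) into itself with Lipschitz constant at most \(1/2\). Its iterates from zero converge uniformly on \(U\) to a holomorphic fixed point, which agrees with \(\Psi\) near zero. For \(s\in\{1,\infty\}\), \eqref{eq:bers} and \eqref{eq:unfold} give
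\[
\|\Psi(v)\|_s\le C_0\bigl\||v+\Psi(v)|^2\bigr\|_s
\le2C_0\bigl\||v|^2\bigr\|_s+2C_0\varepsilon_0\|\Psi(v)\|_s.
\]
Hence \(\|\Psi(v)\|_s\le4C_0\||v|^2\|_s\). For \(\|v\|_\infty\le r\), apply Cauchy's estimate to the \(L^s\)-valued function \(t\mapsto\Psi(tv)\) on \(|t|<\varepsilon_0/r\). This is \eqref{eq:graph}.
\end{proof}

\end{document}
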